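\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\DB}[1]{\underline{\Omega}^0_{#1}}
\newcommand{\uO}{\underline{\Omega}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\tld}{\widetilde}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\an}{an}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

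\begin{document}

\title{An Embedding-Free Characterization of Du Bois Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a reduced separated scheme of finite type over a field of characteristic zero. We construct a projective morphism $\pi : E \to X$ from a simple normal crossing scheme of the same dimension as $X$ such that $R\pi_*\cO_E$ is the Du Bois complex $\DB{X}$. If $X$ is equidimensional, $\pi$ is an isomorphism over the simple normal crossing locus. Thus $X$ is Du Bois exactly when $R\pi_*\cO_E \simeq \cO_X$. This removes the ambient space from Schwede's characterization and lowers the dimension of $E$ to the least possible value. We also characterize the proper morphisms that compute $\DB{X}$ by their fibers, answer Schwede's two questions on such morphisms, and show that the analogous existence statement for $\uO^1_X$ is false.
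\end{abstract}
\maketitle

\section{Introduction and Background}

Rational singularities are detected by one morphism from a smooth variety of the same dimension. The purpose of this paper is to show that Du Bois singularities are detected in the same way once ``smooth'' is replaced by ``simple normal crossing'' (snc).

A reduced scheme $X$ is Du Bois if $\cO_X \to \DB{X}$ is a quasi-isomorphism, where $\DB{X}$ is built from a hyperresolution \cite{DuBois, GNPP}. Schwede replaced the hyperresolution by a single map \cite[4.3, 4.6]{Schwede}. He embeds $X$ in a smooth scheme $Y$, takes a log resolution $\pi$ of $(Y,X)$ that does not change $Y - X$, and proves that $\DB{X} \simeq R\pi_*\cO_E$ for $E = \pi^{-1}(X)_{\red}$. Another proof is given in \cite[\S 7.2]{HJ}.

This description requires an embedding, which need not exist globally. Moreover $\dim E = \dim Y - 1$, so the size of $E$ is governed by the embedding dimension and is not bounded in terms of $\dim X$. The variant \cite[4.5]{Schwede}, which uses an embedded resolution, still has components of that dimension. Kov\'acs, Schwede and Smith found a criterion involving only a resolution of $X$, but it applies to normal Cohen--Macaulay varieties \cite{KSS}. Our main result has none of these restrictions.

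\medskip
\noindent\textsc{Theorem \ref{Main}.}
{\it Let $X$ be a reduced scheme of dimension $n$. There is a projective morphism $\pi : E \to X$ such that $E$ is snc of pure dimension $n$, $\pi$ is an isomorphism over the open set where $X$ is snc of dimension $n$, and the natural map $\DB{X} \to R\pi_*\cO_E$ is a quasi-isomorphism. In particular, $X$ is Du Bois if and only if $\cO_X \to R\pi_*\cO_E$ is a quasi-isomorphism.}
\medskip

The dimension of $E$ cannot be smaller, since $\pi$ has to be surjective, and the locus where $\pi$ is an isomorphism cannot be larger. In general $E$ has extra components lying over the singular locus. For example, let $X$ be a cone over a smooth complex projective curve $C$. Blow up the vertex, choose a smooth projective rational surface containing $C$, and glue the two surfaces along $C$. The resulting snc surface computes $\DB{X}$.

Schwede asked whether the maps $E \to X$ that compute $\DB{X}$ can be recognized without an embedding, and whether any two are dominated by a third \cite[Question 6.2]{Schwede}. He proposed a condition on the fibers. The next statement, on which our construction rests, confirms this proposal and gives a necessary and sufficient form of it.

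\medskip
\noindent\textsc{Corollary \ref{FiberZero}.}
{\it For a proper morphism $\pi : E \to X$, the map $\DB{X} \to R\pi_*\DB{E}$ is a quasi-isomorphism if and only if $k(x) \to R\Gamma(E_x, \DB{E_x})$ is one for every closed point $x \in X$.}
\medskip

We prove a version that holds degree by degree and includes the higher Du Bois complexes; see Theorem \ref{Fiber}. The domination property follows from the main theorem; see Corollary \ref{Domination}. We also deduce that Schwede's formula holds for every log resolution of an ambient space with rational singularities, as asked in \cite[Question 6.1]{Schwede}; see Corollary \ref{Ambient}.

The passage between a morphism and its fibers has close precedents. Park studied Du Bois complexes of pairs whose complement has rational singularities \cite{Park}. Burke proves a rigidity theorem for $\uO^0$ and applies it to fibers \cite[Theorem F]{Burke}. The condition that a resolution computes $\DB{X}$ is discussed in \cite{DW} and the references there. Corollaries \ref{FiberZero} and \ref{Ambient} are close to this work, and we claim no priority for them. Our proof of the criterion adapts the hyperplane section arguments of Koll\'ar \cite[Chapter 12]{KollarShaf} and Kov\'acs \cite{Kovacs}. The principal contribution here is Theorem \ref{Main}, which to our knowledge is new.

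One would like the same theorem for all the complexes $\uO^p_X$. This fails already for $p = 1$, even if one asks only for a direct summand.

\medskip
\noindent\textsc{Theorem \ref{Sharp}.}
{\it There is a complex toric threefold $X$ such that $\uO^1_X \to R\pi_*\uO^1_E$ has no left inverse whenever $E$ is snc and $\pi : E \to X$ is proper and an isomorphism over the smooth locus.}
\medskip

Except in Theorem \ref{Noetherian}, schemes are separated and of finite type over a field $k$ of characteristic zero. Closed subsets carry the reduced structure. We write $h^i$ for cohomology sheaves, and $K \in D^{\geq a}$ means that $h^i(K) = 0$ for $i < a$. If $s$ is a section of a line bundle on $P$, then $P_s$ is the open set where $s$ does not vanish.

\section{Resolutions and Simple Normal Crossing Schemes}

\begin{definition}
A scheme $E$ is \emph{snc} if it is Zariski locally isomorphic to a reduced simple normal crossing divisor in a smooth scheme. A \emph{stratum} of $E$ is an irreducible component of an intersection of one or more irreducible components of $E$. An open subset of $E$ is \emph{large} if it meets every stratum.
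\end{definition}

The scheme-theoretic intersection of $j$ components of an snc scheme is smooth of codimension $j-1$. Hence an snc scheme that is embedded as a closed subscheme of pure codimension one in a smooth scheme is an snc divisor there.

A composite of blow-ups is the blow-up of one ideal, whose zero set is the union of the images of the centers \cite[Tag 080B]{Stacks}. We use resolution of singularities in the following two forms.

\begin{theorem}\label{Resolution}
\begin{itemize}
\item[]
\item[(i)] For every reduced scheme $P$ there is a composite of blow-ups $P' \to P$ that is an isomorphism over the snc locus of $P$ and has $P'$ snc.
\item[(ii)] Let $Y$ be integral and let $H \subset Y$ be closed of pure codimension one. Let $Y^\circ \subset Y$ be a smooth dense open set such that $H \cap Y^\circ$ is an snc divisor and is dense in $H$. Let $\Phi \subset Y - Y^\circ$ be closed. Then there is a blow-up $\mu : \tld Y \to Y$ of an ideal with zero set $Y - Y^\circ$ such that $\tld Y$ is smooth, $A = \mu^{-1}(Y - Y^\circ)$ and $\mu^{-1}(\Phi)$ are divisors, and $\tld H + A$ is an snc divisor. Here $\tld H$ is the strict transform of $H$.
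\end{itemize}
\end{theorem}
\begin{proof}
Part (i) is \cite[Theorem 1.4]{BM}. For (ii), blow up $Y - Y^\circ$ and the preimage of $\Phi$, and resolve the ambient space by blow-ups over its singular locus \cite{Hironaka}. Then make the reduced divisor $\tld H + A$ snc by blow-ups over the locus where it is not yet snc; see \cite{Szabo} or \cite[\S 3]{BM}. All centers lie over $Y - Y^\circ$.
\end{proof}

The next two lemmas are versions, for snc schemes, of standard facts about thrifty resolutions; compare \cite[\S 2.5]{KollarSing}.

\begin{lemma}\label{Compactify}
Let $P$ be an snc scheme that is quasi-projective over a scheme $S$. Then $P$ is a large open subset of an snc scheme that is projective over $S$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{Resolution}(i) to a projective closure of $P$. We get an snc scheme $E$, projective over $S$, in which $P$ is open and dense. Suppose that a stratum $T$ misses $P$. Locally $E = \{x_1\cdots x_a = 0\}$ and $T = \{x_1 = \dots = x_b = 0\}$ with $2 \leq b \leq a$. The blow-up of $E$ along $T$ is locally the strict transform of $E$ in the blow-up of the ambient space. So it is snc, and its strata are the strict transforms of the strata not contained in $T$. The number of strata has dropped and $P$ is unchanged. After finitely many such steps $P$ is large.
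\end{proof}

\begin{lemma}\label{Thrifty}
Let $g : E' \to E$ be a proper morphism of snc schemes that maps a large open subset isomorphically onto a large open subset. Then $\cO_E \to Rg_*\cO_{E'}$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Number the components so that $g(E'_i) = E_i$, and put $E_I = \bigcap_{i \in I} E_i$. Each $E'_I \to E_I$ is a proper birational morphism of smooth schemes, so $\cO_{E_I} \simeq Rg_*\cO_{E'_I}$. Now compare the Mayer--Vietoris resolution
\[
0 \to \cO_E \to \bigoplus_{|I| = 1}\cO_{E_I} \to \bigoplus_{|I|=2}\cO_{E_I} \to \cdots
\]
with the corresponding resolution of $\cO_{E'}$.
\end{proof}

\section{Basic Properties of the Du Bois Complex}

Let $(\uO^\bullet_X, F)$ be the filtered Du Bois complex of $X_{\red}$, and let $\uO^p_X = \Gr^p_F\uO^\bullet_X[p]$. The complexes $\uO^p_X$ are bounded and have coherent cohomology. For $Z \subset X$ closed, $\uO^\bullet_{X,Z}$ is the cone of $\uO^\bullet_X \to \uO^\bullet_Z$ shifted by $[-1]$. We collect the standard facts that we need. They can be found in \cite{Deligne, DuBois, GNPP} and \cite[Chapters 5 and 7]{PS}, and the statement on rational singularities is in \cite{Kovacs, Saito}.

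\begin{theorem}\label{Standard}
\begin{itemize}
\item[]
\item[(i)] The complex $\uO^\bullet_X$ is contravariant in $X$ and is compatible with open restriction and with extension of the ground field. It is computed by the de Rham complexes on any hyperresolution, by which we mean a cubical scheme of cohomological descent over $X$ whose terms are smooth and proper over $X$. A morphism or a commutative square of schemes admits compatible hyperresolutions. A base change of a hyperresolution whose terms are smooth is again a hyperresolution.
\item[(ii)] Snc schemes and schemes with rational singularities are Du Bois.
\item[(iii)] Over $\bC$, the analytification of $\uO^\bullet_{X,Z}$ resolves $j_!\bC$, where $j$ is the inclusion of $X - Z$. If $X$ is proper, then $R\Gamma(X,\uO^\bullet_{X,Z})$ with the filtration $F$ underlies a mixed Hodge complex, functorially in the pair.
\item[(iv)] If $X$ is proper, then $H^i(X,\cO_X) \to \bH^i(X,\DB{X})$ is surjective for every $i$.
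\end{itemize}
\end{theorem}

In (i), ``smooth'' refers to the ground field and ``proper'' to the maps to $X$.

\begin{definition}
A proper morphism $\pi : E \to X$ is \emph{acyclic} if $\DB{X} \to R\pi_*\DB{E}$ is a quasi-isomorphism. An \emph{snc model} of $X$ is a projective acyclic morphism $E \to X$ with $E$ snc.
\end{definition}

For an snc model we have $\DB{X} \simeq R\pi_*\cO_E$, compatibly with the maps from $\cO_X$. Acyclicity is local on $X$ and is preserved by composition. An acyclic morphism is surjective, because $h^0(\DB{X})$ contains $\cO_{X_{\red}}$. If $X$ is snc, then $X \times \bP^r \to X$ is an snc model.

\begin{lemma}\label{Birational}
Let $E$ and $E'$ be snc schemes, proper over $X$, having large open subsets that are isomorphic over $X$. Then $E \to X$ is acyclic if and only if $E' \to X$ is.
\end{lemma}
\begin{proof}
Let $V$ be the common open subset. Lemma \ref{Compactify}, applied to the immersion $V \to E \times_X E'$, gives an snc scheme $E''$ in which $V$ is large, with proper maps to $E$ and $E'$. By Lemma \ref{Thrifty} these maps identify the derived direct images on $X$ of the three structure sheaves, compatibly with the maps from $\DB{X}$.
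\end{proof}

\section{A Fiberwise Criterion}

Throughout this section, fix proper morphisms $f : E \to X$ and $f' : E' \to X$, an $X$-morphism $E' \to E$, and integers $m \geq 0$ and $a$. For a closed subset $Z \subset X$, let $C(X,Z)$ be the filtered cone of
\[
Rf_*\uO^\bullet_{E,E_Z} \longrightarrow Rf'_*\uO^\bullet_{E',E'_Z},
\]
formed using compatible hyperresolutions. Put $C^p(X,Z) = \Gr^p_F C(X,Z)$, \emph{without} a shift; it is zero for $p<0$. Write $C(X)$ for $C(X,\emptyset)$. We use the same notation after restricting $E' \to E$ to a subscheme of $X$, or to a point $x \in X$, in which case the ground field is $k(x)$. There are exact triangles
\begin{equation}\label{PairTriangle}
C^p(X,Z) \to C^p(X) \to C^p(Z) \xrightarrow{+1}.
\end{equation}

We first compare $C(X)$ with its general fibers.

\begin{lemma}\label{Generic}
Call $x \in X$ \emph{good} if $C^p(x) \in D^{\geq a}$ for all $p \leq m$. If $X$ is integral, there is a dense open $U \subset X$ such that either no point of $U$ is good, or all points of $U$ are good and $C^p(U) \in D^{\geq a}$ for all $p \leq m$. For arbitrary $X$, the set of good points is constructible.
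\end{lemma}
\begin{proof}
Choose $U$ smooth and so small that all terms of a hyperresolution of $E' \to E$ are smooth over $U$. Define $C^p_{\mathrm{rel}}$ as we defined $C^p(U)$, but using forms relative to $U$. Shrink $U$ so that the cohomology sheaves of all the $C^p_{\mathrm{rel}}$ are locally free. By Theorem \ref{Standard}(i) and base change, $h^iC^p(x) = h^i(C^p_{\mathrm{rel}}) \otimes k(x)$ for $x \in U$. Thus a point of $U$ is good exactly when $C^p_{\mathrm{rel}} \in D^{\geq a}$ for all $p \leq m$. In that case $C^p(U) \in D^{\geq a}$ for $p \leq m$, because $C^p(U)$ has a finite filtration with graded pieces $\Omega^j_U \otimes C^{p-j}_{\mathrm{rel}}[-j]$, $j \geq 0$. The last assertion follows by Noetherian induction.
\end{proof}

Hodge theory enters through the next proposition.

\begin{proposition}\label{NoTorsion}
Let $Z \subset X$ be closed, and suppose that $C^p(X - Z) \in D^{\geq a}$ for all $p \leq m$. Then for $p \leq m$ and $i \leq a$, the sheaf $h^iC^p(X,Z)$ has no nonzero local section supported in $Z$. In particular, $C^p(X,Z) \in D^{\geq a}$ for $p \leq m$.
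\end{proposition}
\begin{proof}
By descending to a finitely generated field and extending scalars, we may assume that $k = \bC$. The statement is local, so take $X$ affine. Replace $X$ by a projective closure, add the boundary to $Z$, and extend $E' \to E \to X$ by Nagata compactification. We may now assume that $X$ is projective, and we use induction on $\dim X$, starting from the empty scheme. For $p \leq m$ and $i \leq a$, let $T^{i,p} \subset h^iC^p(X,Z)$ be the coherent subsheaf of sections supported in $Z$.

Let $H \subset X$ be a general hyperplane section. It avoids the associated points of the finitely many sheaves $h^iC^p(X,Z)$ and $h^iC^p(X,Z)/T^{i,p}$. Therefore
\[
T^{i,p}|_H \subset h^iC^p(X,Z)|_H = h^i\big(C^p(X,Z) \otimes^L \cO_H\big),
\]
where the equality holds for all $i$. By Bertini, our hyperresolutions restrict to hyperresolutions over $H$. The conormal sequences on their terms give exact triangles
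\[
C^{p-1}(H, Z \cap H)(-H)[-1] \to C^p(X,Z)\otimes^L\cO_H \to C^p(H, Z\cap H) \xrightarrow{+1}.
\]
Restricting to $H - Z$ and inducting on $p$, we see that $(H, Z \cap H)$ satisfies the hypothesis of the proposition. So it satisfies the conclusion. For $p \leq m$ the first term of the triangle is then in $D^{\geq a+1}$, and hence $T^{i,p}|_H$ embeds in $h^iC^p(H,Z\cap H)$. It follows that $T^{i,p}|_H = 0$. Thus $T^{i,p}$ has finite support.

Suppose that some $T^{i,p}$ is nonzero, and choose one with $i$ minimal. Then $h^jC^q(X,Z) = T^{j,q} = 0$ for $j < i$ and $q \leq m$. Put $C = C(X,Z)^{\an}$ and $Q = C/F^{p+1}C$. Both $Q$ and $C/F^pC$ lie in $D^{\geq i}$, so
\[
(T^{i,p})^{\an} \subset h^i(Q) \qquad\text{and}\qquad \bH^i(X^{\an},Q) = H^0(X^{\an},h^i(Q)).
\]
As $T^{i,p}$ has finite support, there is a class $\tau \in \bH^i(X^{\an},Q)$ with nonzero germ in $h^i(Q)_z$ for some $z \in Z$.

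By Theorem \ref{Standard}(iii), $R\Gamma(X^{\an},C)$ underlies the mixed cone of a morphism of mixed Hodge complexes. The spectral sequence of $F$ therefore degenerates at $E_1$; see \cite[8.1.9]{Deligne} and \cite[Chapter 3]{PS}. So $\tau$ lifts to $\bH^i(X^{\an},C)$. On the other hand, $h^i(C)_z = 0$ by Theorem \ref{Standard}(iii) and proper base change. Hence the germ of $\tau$ at $z$ is zero, a contradiction.
\end{proof}

\begin{theorem}\label{Fiber}
The following are equivalent.
\begin{itemize}
\item[(i)] $C^p(X) \in D^{\geq a}$ for all $p \leq m$.
\item[(ii)] $C^p(x) \in D^{\geq a}$ for all $p \leq m$ and all closed points $x \in X$.
\item[(iii)] $C^p(x) \in D^{\geq a}$ for all $p \leq m$ and all points $x \in X$.
\end{itemize}
These conditions are preserved by every base change $X' \to X$.
\end{theorem}
\begin{proof}
Conditions (ii) and (iii) are equivalent because the set of good points is constructible. Assume (iii). By Lemma \ref{Generic}, (i) holds over some nonempty open set $U$. By Noetherian induction it holds for $Z = X - U$. Proposition \ref{NoTorsion} and \eqref{PairTriangle} now give (i) for $X$.

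Assume (i), and let $x$ be a closed point. For $i < a$ and $p \leq m$, the triangle \eqref{PairTriangle} embeds $h^iC^p(x)$ in $h^{i+1}C^p(X,x)$. The image is supported at $x$, so it is zero by Proposition \ref{NoTorsion}. This proves (ii).

Finally, a base change alters the fibers only by field extensions, so it preserves (iii).
\end{proof}

\begin{corollary}\label{FiberZero}
A proper morphism $\pi : E \to X$ is acyclic if and only if $k(x) \to R\Gamma(E_x,\DB{E_x})$ is a quasi-isomorphism for every closed point $x \in X$, or equivalently for every point. Acyclicity is preserved by base change.
\end{corollary}
\begin{proof}
Apply Theorem \ref{Fiber} to the $X$-morphism $E \to X$, with $m = 0$ and all $a$.
\end{proof}

\begin{remark}
Suppose that $E$ is Du Bois, $\pi$ is proper, and $k(x) \simeq R\Gamma(E_x,\cO_{(E_x)_{\red}})$ for every closed point $x$. These are conditions of the kind proposed after \cite[Question 6.2]{Schwede}. The fibers are nonempty, so they are acyclic by Theorem \ref{Standard}(iv). Hence $\DB{X} \simeq R\pi_*\cO_E$. No assumption on the singularities of the fibers is needed.
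\end{remark}

\section{Simple Normal Crossing Models of the Same Dimension}

We build an snc model over larger and larger open subsets of $X$. To pass a point $z$ of the boundary, we realize the part already constructed as a divisor in a variety that is birational to a projective space over a smooth base. After resolving, one divisorial fiber of that variety supplies the components that we attach over $z$.

\begin{proposition}\label{Extension}
Let $X$ be reduced, let $U \subset X$ be a dense open subset, and let $f : E_U \to U$ be an snc model of pure dimension $N$. Then there is an snc model $\pi : E \to X$ of pure dimension $N$ whose restriction over $U$ is $f$.
\end{proposition}
\begin{proof}
By Noetherian induction, it suffices to extend $f$ over an open set containing $U$ and a given generic point $z$ of $X - U$.

Choose an affine neighborhood $X_0 = \Spec R$ of $z$ such that $Z = X_0 - U$ is irreducible. Put $e = \dim Z$, $U_0 = U \cap X_0$ and $E_0 = f^{-1}(U_0)$. Let $\xi_1,\dots,\xi_l \in U_0$ be the images of the generic points of the strata of $E_0$. After shrinking $X_0$, we may assume that every $\xi_i$ specializes to $z$.

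\smallskip
\emph{Step 1: A smooth base.}
Choose $s_1,\dots,s_e,t \in R$ such that the $s_j$ give a transcendence basis of $k(z)$ over $k$ and $t$ generates $k(z)$ over $K = k(s_1,\dots,s_e)$. Note that $K \subset \cO_{X,z}$. By prime avoidance there is $u \in R$ that vanishes at $z$ and at no $\xi_i$. The image of $u$ in the local domain $\cO_{X,z}/\mathfrak{p}_{\xi_i}$ is neither zero nor a unit, so it is transcendental over $K$. Hence, for each $i$, at most one $c \in k$ makes $t + cu$ algebraic over $K$ in $k(\xi_i)$. Replace $t$ by $t + cu$ for a general $c$.

Now $\sigma = (s_1,\dots,s_e,t) : X_0 \to \bA^{e+1}$ sends every $\xi_i$ to the generic point, and it maps $Z$ birationally to a hypersurface. Replace $\bA^{e+1}$ by a suitable affine neighborhood $B$ of $\sigma(z)$, and $X_0$ by the preimage of $B$. We obtain $\sigma : X_0 \to B$ such that
\begin{itemize}
\item $\sigma$ maps $Z$ isomorphically onto a prime divisor $D \subset B$, and
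\item every stratum of $E_0$ dominates $B$.
\end{itemize}
The preimage $\sigma^{-1}(D)$ may be larger than $Z$.

\smallskip
\emph{Step 2: An ambient variety of dimension $N+1$.}
Fix an $f$-ample line bundle $\cL$ on $E_U$. After replacing $\cL$ by a power, we may use it to embed $E_0$ in a projective space over $X_0$. Let $E_1$ be the closure, and write $\cL$ also for $\cO_{E_1}(1)$. Then $E_1$ is projective over $X_0$ and equals $E_0$ over $U_0$. Its closed subset $\Phi = E_1 - E_0$ is the preimage of $Z$, and is proper over $B$. Next embed $E_1$ as a dense open subset of a reduced closed subscheme $H \subset \bP^M_B$, with $M > N$.

Let $L = k(B)$ and $r = N - e$. The generic fiber $H_L$ has pure dimension $r - 1$, and its open subset $(E_0)_L$ is snc. Choose a finite set $\Lambda$ of closed points of $(E_0)_L$ that meets every stratum of $E_0$; this is possible by Step 1. For each geometric point $\lambda$ over $\Lambda$, the embedded tangent space of $H_L$ at $\lambda$ and the join of $\lambda$ with $H_L$ have dimension at most $r$. A general linear subspace of $\bP^M_L$ of codimension $r+1$ misses all of these and misses $H_L$. Let $q : \bP^M_L \dashrightarrow \bP^r_L$ be the projection from it.

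The map $q|_{H_L}$ is finite, and its scheme-theoretic fiber through each $\lambda$ is the reduced point $\lambda$. By Nakayama's lemma it is a closed immersion over some affine open neighborhood $V$ of $q(\Lambda)$. We take $V$ inside the complement of a hyperplane, so that $q^{-1}(V) = V \times \bA^{M-r}$. The last $M - r$ coordinates, restricted to $H_L \cap q^{-1}(V)$, lift to functions on $V$. The graph $\Gamma \subset q^{-1}(V)$ of these functions is isomorphic to $V$ and contains $H_L \cap q^{-1}(V)$.

Let $Y$ be the closure of $\Gamma$ in $\bP^M_B$. It is integral of dimension $N+1$, projective over $B$, and birational over $B$ to $\bP^r_B$. It contains $H$, since $\Lambda$ meets every component of $H$. It is regular at the points of $\Lambda$, and hence at the generic points of all strata of $E_0$. Let $Y^\circ$ be the open set obtained from the smooth locus of $Y$ by removing $H - E_0$ and the preimage of $D$. Then $H \cap Y^\circ$ is an snc divisor on $Y^\circ$ and a large open subset of $E_0$. Also $\Phi$ is closed in $Y$, being proper over $B$, and it is disjoint from $Y^\circ$.

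\smallskip
\emph{Step 3: The new components.}
Take $\mu : \tld Y \to Y$, $\tld H$ and $A$ as in Theorem \ref{Resolution}(ii). The morphism $\tld Y \to B$ is acyclic, by Lemma \ref{Birational} applied to $\tld Y$ and $\bP^r_B$. Let $W \leq A$ be the reduced preimage of $D$. By Corollary \ref{FiberZero}, $W \to D$ is acyclic.

Write $W = W' + W''$ with $W' = \mu^{-1}(\Phi)$. We separate $\tld H$ from $W''$ as follows. For each pair consisting of a component of $\tld H$ and a component of $W''$ in turn, blow up the intersection of their current strict transforms. The total transform of $\tld H + A$ remains snc. No irreducible component of a center lies in $W'$, so the preimage of $W'$ is its strict transform. No stratum of $W$ lies in a center, and no stratum of the strict transform of $W$ lies in a new exceptional divisor. So the strict transform of $W$ is still acyclic over $D$, by Lemma \ref{Birational}.

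Replace $\tld Y$ by the result of these blow-ups, $\tld H$ and $W$ by their strict transforms, and $A$ by its reduced preimage. We have arranged that:
\begin{itemize}
\item[(a)] $\mu$ is the blow-up of an ideal with zero set $Y - Y^\circ$, and $A = \mu^{-1}(Y - Y^\circ)$;
\item[(b)] $\tld H + A$ is an snc divisor and $W \leq A$;
\item[(c)] $W \to D$ is projective and acyclic;
\item[(d)] $\tld H \cap W = \tld H \cap \mu^{-1}(\Phi)$ as sets.
\end{itemize}

\smallskip
\emph{Step 4: An snc model of $X_0$.}
Put $H' = \tld H \cap \mu^{-1}(E_1)$. By (a), the induced map $\rho : H' \to E_1$ is the blow-up of an ideal $J \subset \cO_{E_1}$ with zero set $E_1 - Y^\circ$. By (d), the closed set $\tld H - H'$ is disjoint from $W$. Hence
\[
\tld E = H' \cup W
\]
is open in $\tld H \cup W$. It is therefore a quasi-projective snc scheme of pure dimension $N$, in which $H'$ and $W$ are closed.

Consider the two proper morphisms
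\[
H' \xrightarrow{\ \rho\ } E_1 \to X_0 \qquad\text{and}\qquad W \to D \cong Z \subset X_0 .
\]
The scheme $H' \cap W$ is reduced by (b), so by (d) the first morphism maps it into the scheme $Z$. Both are morphisms over $B$, and $Z \to B$ is a closed immersion, so they agree on $H' \cap W$. They glue to a projective morphism $g : \tld E \to X_0$.

By (d) we have $g^{-1}(Z) = W$ as sets, so the fibers of $g$ over $Z$ are acyclic by (c). Over $U_0$, the scheme $\tld H - A \cong H \cap Y^\circ$ is a large open subset of both $g^{-1}(U_0)$ and $E_0$. So $g$ is acyclic over $U_0$ by Lemma \ref{Birational}. Corollary \ref{FiberZero} now shows that $g$ is an snc model of $X_0$.

\smallskip
\emph{Step 5: Gluing with $E_U$.}
The model $\tld E$ need not agree with $E_U$ over $U_0$. We will glue a large open subset of it to $E_U$, keeping a relatively ample line bundle.

Let $\Sigma$ be the finite set of generic points of the strata of $\tld E$, and let $A''$ be the union of the components of $A$ that are not in $W$. By (b), $\Sigma$ misses $A''$. Choose an affine open set $G'$ with $\Sigma \subset G' \subset \tld E - A''$. For $b \gg 0$ the line bundle $\mathcal{M} = \rho^*\cL^b \otimes J\cO_{H'}$ is ample. Hence there are $d > 0$ and $v \in H^0(H',\mathcal{M}^d)$ with
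\[
\Sigma \cap H' \subset H'_v \subset G'.
\]
Since $\rho_*(J^d\cO_{H'}) = J^d$ for $d \gg 0$, we may replace $v$ by a power and assume that it comes from a section
\[
w \in H^0(E_1, J^d \cL^{bd}) \subset H^0(E_1,\cL^{bd}).
\]
We regard $w$ as a section of $\cL^{bd}$. It vanishes on the zero set of $J$, and $\rho$ is an isomorphism elsewhere. So $\rho$ identifies $H'_v - A$ with $(E_0)_w$.

Put $G = G' - (H' - H'_v)$. This is a quasi-affine open subset of $\tld E$ that contains $\Sigma$. Because $H'_v$ misses $A''$,
\[
G \cap g^{-1}(U_0) = H'_v - W = H'_v - A \cong (E_0)_w .
\]
Glue $G$ and $E_U$ along this open set. We get a scheme $P$ of finite type over $U' = U \cup X_0$ whose restriction over $U$ is $E_U$. Glue $\cO_G$ to $\cL^{bd}$ by identifying $1$ with $w$. This gives a line bundle $\cN$ on $P$.

We claim that $\cN$ is relatively ample over $U'$. Over $U$ this is clear. The part of $P$ over $X_0$ is $P_0 = G \cup E_0$. The sections $1$ and $w$ glue to $\tau \in H^0(P_0,\cN)$ with $(P_0)_\tau = G$. Thus $P_0$ is covered by $(P_0)_\tau$ and the sets $(P_0)_h$, where $h \in R$ vanishes on $Z$. On each of these sets $\cN$ is ample. A section of a power of $\cN$ over such a set, multiplied by a high power of $\tau$ or $h$, extends to $P_0$ with the same nonvanishing locus. So $P_0$ is covered by affine nonvanishing loci of sections of positive powers of $\cN$, which proves the claim. In particular, $P$ is separated and quasi-projective over $U'$.

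The scheme $P$ is snc of pure dimension $N$. By Lemma \ref{Compactify}, it is a large open subset of an snc scheme $E$ with a projective morphism $\pi : E \to U'$. Since $E_U$ is dense in $\pi^{-1}(U)$ and proper over $U$, we have $\pi^{-1}(U) = E_U$.

The generic points of the strata of $E_0$ lie in $H \cap Y^\circ$, so they correspond to points of $\Sigma$ and belong to $G$. Hence $G$ is large in $P_0$, and therefore in $\pi^{-1}(X_0)$. It is also large in $\tld E$. By Step 4 and Lemma \ref{Birational}, $\pi$ is acyclic over $X_0$. It is acyclic over $U$ by hypothesis, so it is the required extension.
\end{proof}

\begin{theorem}\label{Main}
Let $X$ be a reduced scheme of dimension $n$. There is a projective morphism $\pi : E \to X$ such that
\begin{itemize}
\item[(i)] $E$ is snc of pure dimension $n$;
\item[(ii)] $\pi$ is an isomorphism over the open set where $X$ is snc of dimension $n$;
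\item[(iii)] the natural map $\DB{X} \to R\pi_*\cO_E$ is a quasi-isomorphism.
\end{itemize}
In particular, $X$ is Du Bois if and only if $\cO_X \to R\pi_*\cO_E$ is a quasi-isomorphism.
\end{theorem}
\begin{proof}
The snc locus $U$ of $X$ is open and dense, and each of its connected components $U_i$ is equidimensional. Apply Proposition \ref{Extension} to the snc model $\coprod_i U_i \times \bP^{\,n - \dim U_i} \to U$.
\end{proof}

\begin{remark}
If $X$ is integral and we start instead from its smooth locus, then one component of $E$ is a resolution of $X$ and the others lie over the singular locus. By Lemma \ref{Birational}, an irreducible $E$ of dimension $n$ that is birational to $X$ can be used only if every resolution of $X$ is acyclic. For Du Bois $X$ this means that $X$ has rational singularities.
\end{remark}

We now show that the theorem does not extend to the next graded piece of the Du Bois complex. The obstruction is that snc schemes are Gorenstein.

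\begin{theorem}\label{Sharp}
Let $X$ be the affine cone over $S = \bP^1_\bC \times \bP^1_\bC$ embedded by $\cL = \cO(1,2)$. Let $E$ be snc, and let $\pi : E \to X$ be proper and an isomorphism over the smooth locus $U$. Then $\uO^1_X \to R\pi_*\uO^1_E$ has no left inverse.
\end{theorem}
\begin{proof}
Let $\beta : \tld X \to X$ be the blow-up of the vertex, so that $\tld X$ is the total space of $\cL^{-1}$ with zero section $S$. The bundle $\Omega^1_{\tld X}(\log S)$ is the pull-back of the Atiyah extension
\[
0 \to \Omega^1_S \to \mathcal{A} \to \cO_S \to 0,
\]
whose class is a nonzero multiple of $c_1(\cL)$. The blow-up triangle \cite[4.11]{DuBois} gives $\uO^1_X \simeq R\beta_*\Omega^1_{\tld X}(\log S)(-S)$. Therefore
\[
\bH^1(X,\uO^1_X) = \bigoplus_{j \geq 1} H^1(S,\mathcal{A}\otimes\cL^j), \qquad
H^1(U,\Omega^1_U) = \bigoplus_{j \in \mathbb{Z}} H^1(S,\mathcal{A}\otimes\cL^j).
\]
The first group is zero, because $\cO(j-2,2j)$, $\cO(j,2j-2)$ and $\cO(j,2j)$ have no $H^1$ for $j \geq 1$. The bundle $\omega_U$ is the pull-back of $\omega_S = \cO(-2,-2)$. The kernel of $H^1(S,\Omega^1_S) \to H^1(S,\mathcal{A})$ is spanned by $c_1(\cL)$, so $c_1(\omega_U) \neq 0$ in $H^1(U,\Omega^1_U)$.

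The dualizing sheaf $\omega_E$ is a line bundle. Its class in $H^1(E,\Omega^1_E)$ maps to a class in $\bH^1(E,\uO^1_E)$ that restricts to $c_1(\omega_U)$. A left inverse would be the identity over $U$. It would thus give a class in $\bH^1(X,\uO^1_X) = 0$ restricting to $c_1(\omega_U)$, which is impossible.
\end{proof}

\begin{remark}
Allowing $\pi$ to modify the smooth locus does not produce a projective map computing $\uO^1$ either, unless that map is finite. Indeed, let $\pi : E \to X$ be any projective morphism over $\bC$ with a fiber of positive dimension, and let $C$ be the normalization of a curve in that fiber. The class in $\bH^1(E,\uO^1_E)$ of a relatively ample bundle is nonzero in $H^1(C,\Omega^1_C)$. Every class coming from $X$ vanishes there, since $C \to X$ factors through a point.
\end{remark}

\section{Applications}

We begin with the remaining part of \cite[Question 6.2]{Schwede}.

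\begin{corollary}\label{Domination}
Let $E_1 \to X$ and $E_2 \to X$ be snc models. There is an snc model $E_3 \to X$ with $X$-morphisms $E_3 \to E_1$ and $E_3 \to E_2$ that are themselves snc models. Moreover, for every morphism $X' \to X$ there is an snc model $E' \to X'$ with a morphism $E' \to E_1$ over $X$.
\end{corollary}
\begin{proof}
By Corollary \ref{FiberZero}, $E_1 \times_X E_2$ is acyclic over both factors, and $E_1 \times_X X'$ is acyclic over $X'$. Apply Theorem \ref{Main} to the reductions of these two fiber products.
\end{proof}

Next we return to the embedded setting. The second assertion below answers \cite[Question 6.1]{Schwede}.

\begin{corollary}\label{Ambient}
Let $Y$ be normal and Du Bois, and let $X \subset Y$ be closed. Let $\pi : \tld Y \to Y$ be any resolution for which $E = \pi^{-1}(X)_{\red}$ is Du Bois, for instance any log resolution of $(Y,X)$. If $a \geq 1$ and $R^i\pi_*\cO_{\tld Y} = 0$ for $0 < i < a$, then
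\[
h^i(\DB{X}) \to R^i\pi_*\cO_E
\]
is bijective for $i < a$ and injective for $i = a$. In particular, if $Y$ has rational singularities, then $\DB{X} \simeq R\pi_*\cO_E$.
\end{corollary}
\begin{proof}
The cone of $\DB{Y} \to R\pi_*\DB{\tld Y}$ lies in $D^{\geq a}$. By Theorem \ref{Fiber} with $m=0$, so does the cone of $\DB{X} \to R\pi_*\DB{E}$.
\end{proof}

Because $E$ and $X$ have the same dimension in Theorem \ref{Main}, Kempf's criterion for rational singularities has an exact analogue. In contrast with \cite{KSS}, normality is not assumed.

\begin{corollary}
Let $X$ be reduced and Cohen--Macaulay of pure dimension $n$, and let $\pi : E \to X$ be an snc model of pure dimension $n$. Then $R^i\pi_*\omega_E = 0$ for $i > 0$, and the trace $\pi_*\omega_E \to \omega_X$ is injective. It is bijective if and only if $X$ is Du Bois.
\end{corollary}
\begin{proof}
The Grothendieck dual of $\cO_X \to \DB{X} \simeq R\pi_*\cO_E$ is the trace $R\pi_*\omega_E[n] \to \omega_X[n]$. By \cite[Theorem 3.3]{KS}, the dual of $\cO_X \to \DB{X}$ is injective on all cohomology sheaves. The three assertions follow.
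\end{proof}

Finally, the fiberwise criterion for $\uO^0$ needs no finiteness over a field and no excellence. For a separated Noetherian $\bQ$-scheme $X$, define $\DB{X}$ as the derived direct image on the Zariski site of the sheafification of $\cO$ in the h-topology, as in \cite[\S 2]{GM}. For schemes of finite type over a field this agrees with the earlier definition \cite{HJ}. The cohomology of $\uO^0$ commutes with cofiltered limits of schemes along affine maps, by \cite[VI, 8.7.7]{SGA4}.

\begin{theorem}\label{Noetherian}
Let $X$ be a separated Noetherian $\bQ$-scheme. A proper morphism $\pi : E \to X$ is acyclic if and only if $E_x \to \Spec k(x)$ is acyclic for every $x \in X$.
\end{theorem}
\begin{proof}
For an $X$-scheme $T$, let $c(T)$ be the cone of $R\Gamma(T,\DB{T}) \to R\Gamma(E_T,\DB{E_T})$. We claim that if $X$ is affine, $Z \subset X$ is closed, and all fibers over $X - Z$ are acyclic, then $c(X) \simeq c(Z)$.

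Write $X$ as a limit of affine schemes $X_\lambda$ of finite type over $\bQ$, and descend $Z$ and $\pi$ to $Z_\lambda$ and proper maps $\pi_\lambda$. The points of $X_\lambda - Z_\lambda$ with non-acyclic fiber form a constructible set, by Lemma \ref{Generic} with $m = 0$ and $a$ large. These sets are compatible with pull-back, and their preimage in $X$ is empty. So they are empty for large $\lambda$ \cite[8.3.4]{EGA}. For such $\lambda$, Corollary \ref{FiberZero}, Proposition \ref{NoTorsion} and \eqref{PairTriangle} give $c(X_\lambda) \simeq c(Z_\lambda)$. The claim follows on passing to the limit.

If all fibers are acyclic, apply the claim with $Z = \emptyset$ to every affine open subset of $X$. Conversely, suppose that $\pi$ is acyclic but some fiber is not. Choose a point $x$ with non-acyclic fiber and with $\dim \cO_{X,x}$ minimal. The claim gives $c(x) \simeq c(\Spec\cO_{X,x})$. The right side is the stalk at $x$ of the cone of $\DB{X} \to R\pi_*\DB{E}$, so it is zero. This is a contradiction.
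\end{proof}

\section{Further Questions}

The construction in Proposition \ref{Extension} involves many choices, and it uses maps to affine space. It therefore does not settle the following.

\begin{question}
Does Theorem \ref{Main} hold for algebraic spaces, or for quasi-excellent $\bQ$-schemes of finite dimension? Can $E$ be chosen equivariantly for the action of a finite group?
\end{question}

In Corollary \ref{Domination} the dimension of the dominating model may increase.

\begin{question}
Is there a natural class of snc models of dimension $\dim X$ in which any two members are dominated by a third?
\end{question}

Theorem \ref{Sharp} leaves open the use of logarithmic poles together with a larger dimension.

\begin{question}
Given $X$, is there an snc scheme $E$, projective over $X$, with a divisor $\Delta$ meeting its strata transversally, such that the logarithmic Du Bois complex of $(E,\Delta)$ computes all of $\uO^\bullet_X$? If so, how small can $\dim E$ be?
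\end{question}

\end{document}
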